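\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Augmentation for Planar Biconnectivity\\
in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{planar biconnectivity augmentation problem} asks for the
fewest edges whose insertion makes a connected planar graph
biconnected and leaves it planar. The problem is NP-hard, and the best
approximation ratio established for it has been $2$ since 1991. We
give a randomized polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

Connectivity augmentation is a basic tool in network design and in
graph drawing, where many algorithms need a biconnected planar input.
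When any edge may be inserted, a smallest biconnecting set can be
found in linear time \cite{ET,RG}. Hsu and Kao \cite{HK} showed that
this remains true when the graph must stay bipartite. For a connected
graph, their optimum is the larger of two quantities. One counts the
pieces left by deleting a cut vertex, and the other comes from pairing
pendant blocks. They attain it by joining leaves of the block tree so
that each new edge lowers this maximum.

This paper concerns graphs that must stay planar. Kant and Bodlaender
\cite{KB} proved this problem NP-hard and gave a $2$-approximation.
Fialko and Mutzel \cite{FM} proposed a $5/3$-approximation, but
Gutwenger, Mutzel and Zey \cite{GMZ1} showed that its ratio is no
better than $2$. They recovered $5/3$ only for a restricted class of
graphs in which one block contains all the cut vertices. To our
knowledge, whether any ratio below $2$ is achievable for all connected
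planar graphs has remained open. The problem can be solved exactly if
the embedding is prescribed \cite{GMZ2}; see \cite{DKM,RW} for related
work on embedded graphs.

We achieve the ratio $1+\delta$ for every fixed $\delta>0$. Our
starting point is the two-term optimum of \cite{ET,HK}, applied to
each face separately. It is monotone in both terms, so choosing an
embedding becomes a packing problem: a cut vertex that occurs many
times on a face creates room in that face for other pendant blocks.
The difficulty is that the pieces to be packed have many different
sizes and contain packing problems of their own, to unbounded depth.
We show that a constant number of piece types per cut vertex suffices,
and that the rounding errors do not accumulate with the depth. The
proof adapts linear grouping \cite{FL}, Baker's shifting technique
\cite{Baker}, and an enumeration device of Chekuri and Khanna
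\cite{CK}. Randomness is used only to solve exact matching problems
\cite{MVV}.

Section~\ref{sec:def} defines the problem and states the results.
Section~\ref{sec:fixed} treats a fixed embedding.
Section~\ref{sec:plans} shows that some near-optimal solution has a
simple form, and Section~\ref{sec:alg} computes one.

\section{Problem formulation, main results, and basic concepts}
\label{sec:def}

\subsection{The augmentation problem}

Throughout, $G$ is a connected planar graph with $n\ge3$ vertices. A
\emph{planar biconnector} of $G$ is a set of new edges whose insertion
yields a planar graph without cut vertices. Let $\BB(G)$ be the
smallest size of one. By planarity, $\BB(G)\le 3n$.

Parallel edges affect neither planarity nor cut vertices. We therefore
allow them, and we replace each cut edge of $G$ by two parallel edges.
A \emph{block} is a maximal connected subgraph that has no cut vertex
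of its own. Now every face of an embedded block is bounded by a cycle,
possibly of length two. All embeddings are on the sphere.

\subsection{Basic definitions}

Let $f$ be a face of an embedding $\Gamma$ of $G$. Its boundary
$\partial f$ is a connected graph whose blocks are cycles. Such a
block is \emph{pendant} if it contains exactly one cut vertex of
$\partial f$. Let $\pi(f)$ be the number of pendant blocks of
$\partial f$, and let $D(f)$ be the largest number of its blocks that
share a vertex. Define
\[
 \eta(f)=\max\{D(f)-1,\ \lceil \pi(f)/2\rceil\},
 \qquad \eta(\Gamma)=\sum_f\eta(f).
\]

We next describe embeddings block by block. Fix a noncut vertex $r$ of
$G$. The block containing $r$ is the \emph{root block}, and its
\emph{parent} is $r$. The parent of any other block is the vertex of
that block which separates it from $r$. Each vertex $v\ne r$ lies in
exactly one block whose parent is not $v$, called the \emph{home} of
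$v$. The other blocks containing $v$ are the \emph{children} of $v$.
The vertex $r$ has no children.

A \emph{layout} consists of the following choices.
\begin{enumerate}
\item Each block receives an embedding and an \emph{outer face}
incident with its parent. Its other faces are \emph{inner}. A
\emph{corner at $v$} is a pair $(v,f)$, where $f$ is a face of a block
and $v$ lies on $f$. The pair formed by the parent and the outer face
of a block is not regarded as a corner.
\item Each child of each vertex $v$ is either \emph{discarded} or
\emph{placed} in a corner at $v$ of another block, its \emph{host}.
The host is thus the home of $v$ or another child of $v$. The host
relation must be acyclic.
\end{enumerate}

A \emph{load} is a triple $(a,p,d)$ of nonnegative integers with
$a\le2$. Loads are added and charged by the rules
\begin{align*}
 (a,p,d)+(a',p',d')&=(\min\{2,a+a'\},\ p+p',\ \max\{d,d'\}),\\
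 \cost(a,p,d)&=\max\{d,\ \lceil (p+[a=1])/2\rceil\},
\end{align*}
where $[a=1]$ is $1$ if $a=1$ and $0$ otherwise. The following notions
are defined from the deepest blocks upward.
\begin{itemize}
\item An empty corner has load $(0,0,0)$. A corner holding $k\ge1$
blocks of sizes $p_1,\dots,p_k$ and degrees $d_1,\dots,d_k$ has load
$(1,\sum_i p_i,\max\{k,d_1,\dots,d_k\})$.
\item The load of a face of a block is the sum of the loads of its
corners. The cost of the face is the cost of this load.
\item A block whose outer face has load $(a,p,d)$ has \emph{size}
$\max\{1,p\}$ and \emph{degree} $d$.
\end{itemize}
By induction, the degree of a block is at most its size. The inner
faces of all blocks and the outer face of the root block are called
\emph{closed}. The \emph{cost of a layout} is the total cost of its
closed faces plus the total size of its discarded blocks.

\begin{lemma}\label{lem:layout}\
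\begin{enumerate}
\item A face with load $(a,p,d)$ costs at least $p/2$. Its cost does
not grow if some of its corners are emptied or have their last two
coordinates lowered. Its cost grows by at most $z$ if $p$ and $d$ each
grow by at most $z$ while $a$ is unchanged.
\item Every embedding $\Gamma$ of $G$ has a layout of cost
$\eta(\Gamma)$ without discarded blocks.
\item Every layout can be turned, in polynomial time, into an
embedding $\Gamma$ with $\eta(\Gamma)$ at most the cost of the layout.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. If emptying corners changes $a$ from $2$ to $1$, then $p$
drops by at least one. The rest is immediate.

Statement 2. Take the induced embeddings of the blocks. Let the outer
face of a child of $v$ be the face containing the home of $v$. For the
root block, take any face at $r$. The edges of different blocks do not
interleave around $v$, so each child of $v$ lies in an innermost
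corner of another block, where we place it.

Conversely, a layout without discarded blocks gives an embedding: draw
each block in its corner, hosts first, with its outer face toward the
host. In both directions, the faces of $G$ correspond to the closed
faces. The boundary of such a face $f$ consists of the cycle of the
closed face, the outer cycles of the blocks placed on it, the outer
cycles of the blocks placed on those, and so on. If the load is
$(a,p,d)$, then $D(f)-1=d$ and $\pi(f)=p+[a=1]$; the last term records
whether the first cycle is pendant. Hence $\eta(f)=\cost(a,p,d)$.

Statement 3. Take a discarded block $C$ whose parent $v$ is as close
to the root block as possible in the block tree. Place $C$ in any
corner at $v$ of the home of $v$. By the choice of $v$, no discarded
block changes size, and only one closed face changes. Let $C$ have
size $q$. In the load $(a,p,d)$ of that face, $p$ grows by at most
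$q$, and $d$ becomes at most $\max\{d+1,q\}$. If $a=0$, the new cost
is at most $\max\{q,\lceil(q+1)/2\rceil\}=q$. Otherwise, the cost
grows by at most $q$. So the cost of the layout does not grow. Repeat
until no block is discarded, and draw the result as above.
\end{proof}

\subsection{Main results}

We begin with the lower bound for one face.

\begin{lemma}\label{lem:lower}
If edges drawn inside the faces of $\Gamma$ without crossings remove
all cut vertices, then at least $\eta(f)$ of them lie inside each face
$f$.
\end{lemma}
\begin{proof}
Let $L$ be the set of new edges inside $f$. Every face of the
augmented graph is bounded by a cycle. Hence so is every face of
$\partial f\cup L$, and this graph has no cut vertex. Thus each
pendant block of $\partial f$ has a noncut vertex incident with $L$.
Also, $L$ connects the $D(f)$ components left by deleting a vertex
that lies in $D(f)$ blocks.
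\end{proof}

\begin{theorem}\label{thm:fixed}
$\BB(G)=\min_\Gamma\eta(\Gamma)$. Given $\Gamma$, a planar biconnector
with at most $\eta(\Gamma)$ edges is computable in polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:lower} gives the lower bound. For the upper bound,
apply Lemma~\ref{lem:step} of \S\ref{sec:fixed} until every face is
bounded by a cycle.
\end{proof}

Theorem~\ref{thm:fixed} is essentially the fixed-embedding result of
\cite{GMZ2}; we include a proof in the style of \cite{HK} for
completeness. Our contribution is the next theorem, which is proved in
\S\ref{sec:plans} and \S\ref{sec:alg}.

\begin{theorem}\label{thm:main}
For every fixed $\delta>0$, there is a randomized polynomial-time
algorithm that outputs a planar biconnector of a given connected
planar graph $G$. With probability at least $1-2^{-n}$, the output has
at most $(1+\delta)\BB(G)$ edges.
\end{theorem}

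The degree of the polynomial depends on $\delta$. Since the problem is
NP-hard and $\BB(G)\le3n$, the running time cannot also be polynomial
in $1/\delta$ unless $\mathrm{NP}=\mathrm{RP}$.

\section{A matching upper bound for a fixed embedding}\label{sec:fixed}

Fix a face $f$ with $\eta(f)>0$. The \emph{block tree} $\Psi$ of
$\partial f$ has a node for each block and each cut vertex of
$\partial f$, and it joins each cut vertex to the blocks containing
it. Its leaves are the pendant blocks. The boundary walk of $f$ orders
them cyclically, and the leaves of any branch of $\Psi$ are
consecutive in this order. A node of degree at least three is a
\emph{fork}.

\begin{lemma}\label{lem:chord}
Let $P$ be the path of $\Psi$ between two consecutive leaves. Draw an
edge inside $f$ between noncut vertices of these leaves. It splits $f$
into a face bounded by a cycle and a face $f'$ with the following
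properties.
\begin{enumerate}
\item The block tree of $\partial f'$ arises from $\Psi$ by merging
the blocks on $P$. Each cut vertex on $P$ loses one in degree, and
disappears if its degree was two.
\item $\pi(f')\le\pi(f)-1$. If $P$ contains two forks or a block of
degree at least four, then $\pi(f')=\pi(f)-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of the boundary walk that leads from one endpoint to the
other past no third leaf is a path, since a repeated vertex would
enclose a whole branch. This path uses one arc of each block on $P$
and closes a cycle with the new edge. The complementary arcs and the
new edge form one block of $\partial f'$, and the other blocks are
unchanged. Each fork on $P$ supplies a cut vertex of the merged block,
and a block of degree at least four supplies two.
\end{proof}

\begin{lemma}\label{lem:step}
The two leaves in Lemma~\ref{lem:chord} can be chosen so that
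$\eta(f')\le\eta(f)-1$.
\end{lemma}
\begin{proof}
Write $\pi=\pi(f)$ and $\eta=\eta(f)$. If $\pi\le3$, then
$\eta=\pi-1$ and any choice works. Assume $\pi\ge4$, so $\eta\ge2$.
Call a cut vertex \emph{critical} if its degree is $\eta+1$. We have
\[
 2\eta\ \ge\ \pi\ =\ 2+\sum_{z\text{ a fork}}(\deg z-2).
\]
So there are at most two critical vertices, and if there are two, they
are the only forks. There are three cases.

\emph{Case} 1: There are two critical vertices. Some two consecutive
leaves are joined by a path through both. Choose these leaves.

\emph{Case} 2: There are at least two forks and at most one critical
vertex. Let $z$ be the critical vertex if there is one, and any fork
otherwise. Take a branch at $z$ that contains another fork. Choose its
last leaf and the first leaf of the next branch.

In both cases, $P$ contains two forks and every critical vertex. By
Lemma~\ref{lem:chord}, $\pi(f')\le2\eta-2$ and $D(f')\le\eta$.

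\emph{Case} 3: There is only one fork $z$, which has degree $\pi$.
Choose any consecutive leaves. If $z$ is a block, then $\pi(f')=\pi-2$
and $D(f')\le2$. If $z$ is a cut vertex, then $\eta=\pi-1$ and
$\pi(f')=D(f')=\pi-1$. Either way, $\eta(f')\le\eta-1$.
\end{proof}

\section{Near-optimal solutions of a simple form}\label{sec_plans}
\label{sec:plans}

Fix an integer $K\ge2$ and put $\eps=1/K$. We simplify an optimal
layout in three stages, each losing a factor $1+O(\eps)$ with an
absolute implied constant. No stage changes the load of an outer face.
This is what keeps the errors from accumulating along the block tree.

\subsection{Plans}

A plan reserves room in the corners without naming the blocks that
will occupy it. A \emph{type} consists of integers $s\ge1$, $k\ge1$
and $t\ge0$, a \emph{level} in $\{0,\dots,K-1\}$, and one of the three
kinds below. A \emph{container} of this type has \emph{capacity} $s$.
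It stands for at most $k$ blocks, of total size at most $s$ and each
of degree at most $t$. A set $X$ of blocks \emph{fits} $x$ containers
of the type if all its members have degree at most $t$ and the
condition for the kind holds.
\begin{description}
\item[Single.] Here $k=1$. Every member of $X$ has size at most $s$,
and $|X|\le x$.
\item[Bulk.] Here $s=(K+1)u$ and $k=\lfloor s/K\rfloor$ for an integer
$u$. Every member of $X$ has size in $(K,u]$, and the total size of
$X$ is at most $xKu$.
\item[Exact.] We have $x\le1$ and $|X|\le xk$, and the total size of
$X$ is at most $xs$.
\end{description}

A \emph{plan} embeds the blocks and chooses their outer faces as a
layout does. It gives each vertex $v$ a \emph{menu} of at most $M$
types, where $M=O(K^7)$ is the constant from Lemma~\ref{lem:menu}. The
menu of $r$ is empty. The plan puts containers of types from the menu
of $v$ into corners at $v$. Each child of $v$ is either discarded or
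\emph{assigned} to a type on this menu.

A corner with at least one container has load
\[
 \Bigl(1,\ \sum s,\ \max\Bigl\{\sum k,\ \max t\Bigr\}\Bigr),
\]
taken over its containers. Loads of faces, sizes and degrees of
blocks, and the cost of the plan are then defined as for layouts. Two
conditions must hold at each vertex $v$.
\begin{description}
\item[P1.] The children assigned to a type fit the containers of that
type in the corners at $v$.
\item[P2.] If a child is assigned to a type of level $\ell$, then its
own corners at $v$ hold only containers of level greater than $\ell$.
\end{description}

\begin{lemma}\label{lem:realize}
Every plan can be turned, in polynomial time, into a layout of no
greater cost.
\end{lemma}
\begin{proof}
Distribute the children assigned to each type among its containers.
This is trivial for single and exact types. For a bulk type, move to
the next container as soon as the current one holds total size at
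least $Ku$. Each container then holds size at most $s$, and hence at
most $s/K$ blocks.

Place each block in the corner of its container. By P2, levels
decrease from a block to its host until a discarded child or the home
is reached, so the host relation is acyclic. By induction from the
deepest blocks, no size, degree or corner load in the layout exceeds
its value in the plan. Now apply Lemma~\ref{lem:layout}(1).
\end{proof}

\begin{lemma}\label{lem:remove}
A single or bulk container of capacity $s$ can be removed from an
inner face of a plan at an extra cost of at most $s$.
\end{lemma}
\begin{proof}
The cost of the face does not grow. To restore P1 for a single type,
discard at most one assigned child. For a bulk type, discard assigned
children until P1 holds; their total size is at most $Ku+u=s$.
Discarding cannot violate P2.
\end{proof}

\subsection{Cut vertices}

\begin{lemma}\label{lem:menu}
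There is a plan of cost at most $(1+24\eps)\BB(G)$ whose menus have
$O(K^7)$ types, all with parameters $O(n)$, and whose inner faces hold
only single and bulk containers.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:fixed} and Lemma~\ref{lem:layout}(2), there is a
layout of cost $\BB(G)$ without discarded blocks. Call a block
\emph{settled} if it is placed in a corner of an inner face. By
Lemma~\ref{lem:layout}(1), the settled blocks have total size at most
$2\BB(G)$. We treat each vertex $v$ separately. Let $W_v$ be the total
size of its settled children.

\emph{Step} 1: The outer face. At most one corner at $v$ belongs to an
outer face, namely that of the home of $v$. If this corner holds any
blocks, replace them by one exact container of level $0$. Its
parameters $s$, $k$ and $t$ are their total size, their number and
their largest degree. Assign these blocks to its type. The load of the
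corner is unchanged. Hence every block has the same size and degree in
the plan as in the layout.

\emph{Step} 2: Levels. A child of $v$ has depth $0$ if its host is the
home of $v$. Otherwise, its depth is one more than that of its host.
Children of positive depth are settled. For some residue modulo $K$,
the children whose depth is positive and has this residue have total
size at most $\eps W_v$. Discard them. Give level $0$ to them and to
the children of depth $0$. Give every other child a level one more
than that of its host. All levels are below $K$.

\emph{Step} 3: Types. We treat each level separately. Let $X$ be the
set of settled, undiscarded children of $v$ of this level, and let $W$
be their total size. All types created for $X$ receive this level.
Each container will replace a member of $X$ in that member's corner,
so P2 will hold.

A member of size $p\le K$ and degree $d$ is replaced by a single
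container with $s=p$ and $t=d$, and is assigned to that type. This
uses $O(K^2)$ types.

For $j\ge1$, \emph{band} $j$ consists of the members with sizes in
$(K^j,K^{j+1}]$. A band is \emph{heavy} if its total size exceeds
$\eps^2W$, and \emph{light} otherwise. There are at most $K^2$ heavy
bands. A member of a heavy band $j$ is handled as before, except that
$s$ and $t$ are its size and degree rounded up to multiples of
$K^{j-1}$. This uses $O(K^4)$ types per heavy band.

List the nonempty light bands by decreasing index, and cut the list
greedily into groups $L_1,\dots,L_g$. Each group has total size at
most $(\eps+\eps^2)W$, and each but the last has total size at least
$\eps W$. Thus $g\le K+1$. Discard the members of $L_1$, $L_2$ and
$L_3$, which have total size at most $6\eps W$.

For $i\ge4$, we move $L_i$ into the room vacated by $L_{i-3}$. Let $u$
be the largest size in $L_i$. Two whole bands separate these groups,
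so every member of $L_{i-3}$ has size greater than $K^2u$. Create a
bulk type with this $u$ and with $t=u$. Replace each member of
$L_{i-3}$, of size $p$ say, by $\lceil p/(Ku)\rceil$ containers of
this type. Any subset of $L_i$ of total size at most $\eps W$ fits
these containers. Discard members of $L_i$ until the rest is such a
subset, and assign the rest to the type. No member of a light band has
size above $\eps^2W$, so this discards size at most $2\eps^2W$ from
$L_i$. Members of the last three groups are replaced by no containers.

Over all levels, we have created $O(K^7)$ types and discarded size at
most $9\eps W_v$.

It remains to bound the growth of the face costs. The bulk containers
replacing a block of size $p$ have total capacity at most
\[
 (1+\eps)(p+Ku)\le(1+\eps)^2p\le(1+3\eps)p.
\]
Their values of $k$ sum to at most $\eps(1+3\eps)p\le3\eps p$, and
$t\le\eps p$. A single container replacing such a block exceeds its
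size and its degree by at most $\eps p$. So if an inner face has load
$(a,p,d)$ in the layout, the replacements raise $p$ and $d$ by at most
$3\eps p$. By Lemma~\ref{lem:layout}(1), its cost grows by at most
$3\eps p$. The total loss is at most
$12\eps\sum_vW_v\le24\eps\BB(G)$.
\end{proof}

\subsection{Series and rigid nodes}

We now look inside the blocks, using SPQR trees \cite{DT}. For each
block $B$ of the plan, choose a \emph{reference edge} that lies on the
outer face and is incident with the parent of $B$. The SPQR tree
decomposes the rest of $B$ recursively. Each node $\mu$ represents a
subgraph $G_\mu$ that meets the remainder of $B$ only in two
\emph{poles}. A leaf represents one edge. Any other node has a
\emph{skeleton}, with one edge for each of its \emph{subnodes} and a
\emph{parent edge} between its poles. The skeleton is a cycle (an
\emph{S-node}), a $3$-connected planar graph (an \emph{R-node}), or a
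bundle of parallel edges (a \emph{P-node}). The embeddings of $B$
arise by ordering the edges of each P-node and choosing one of the two
mirror-image embeddings of each R-node. The tree is computable in
polynomial time.

The two paths between the poles that bound $G_\mu$ are its
\emph{sides}. The node $\mu$ \emph{owns} the vertices of its skeleton
other than the poles, and the faces of its skeleton not incident with
the parent edge. Each owned face corresponds to an inner face of $B$.
No vertex or face is owned by two nodes.

Let $\mu$ be an S-node or an R-node. Let $J_\mu$ be the incidence
graph of the vertices, edges and faces of its skeleton. This graph is
planar. Measure distances in $J_\mu$ from the parent edge. For an
\emph{offset} $i\in\{3,\dots,K+2\}$, call a vertex or face of the
skeleton \emph{blocked} if its distance is at least $i$ and is
congruent to $i$ or $i+1$ modulo $K$.

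\begin{lemma}\label{lem:width}
Deleting the blocked vertices and faces from $J_\mu$ leaves a graph of
treewidth $O(K)$.
\end{lemma}
\begin{proof}
No two skeleton edges are adjacent in $J_\mu$. So after the deletion,
no node at distance $j$ is adjacent to one at distance $j+1$ when
$j\ge i$ and $j\equiv i\pmod K$. Each component therefore spans $O(K)$
consecutive distances. By contracting the nodes at smaller distances,
we see that it is a subgraph of a planar graph of radius $O(K)$. A
planar graph of radius $\rho$ has treewidth at most $3\rho+1$
\cite{RS}.
\end{proof}

A plan is \emph{sparse} if every S-node and R-node has an offset for
which the following holds: no blocked face holds a container, and no
blocked vertex has a container in a corner of its home.

\begin{lemma}\label{lem:sparse}
The plan of Lemma~\ref{lem:menu} can be made sparse while its cost
grows by a factor of at most $1+8\eps$.
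\end{lemma}
\begin{proof}
A blocked vertex or face of $\mu$ has distance at least three, so it
is owned by $\mu$. A blocked vertex does not lie on a side of $G_\mu$,
and hence does not lie on the outer face of its home. Thus all
containers to be removed lie in inner faces, and
Lemma~\ref{lem:remove} applies.

Choose each offset uniformly at random. A vertex or face is blocked
with probability at most $2\eps$, and only at the node that owns it.
So each container is removed with probability at most $4\eps$. The
containers in inner faces have total capacity at most twice the cost
of the plan. Hence some choice of offsets satisfies the bound.
\end{proof}

\subsection{Parallel nodes}

Let $\mu$ be a P-node with subnodes $\mu_1,\dots,\mu_m$ from left to
right. Let $f_i$ be the face between $\mu_i$ and $\mu_{i+1}$. The
\emph{left load} of $\mu_i$ is the sum of the loads of the corners
along its left side, poles excluded. The \emph{right load} is defined
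likewise, except that for $i<m$ it also includes the two corners of
$f_i$ at the poles. So the load of $f_i$ is the right load of $\mu_i$
plus the left load of $\mu_{i+1}$.

A \emph{pattern} is a sequence of $m$ \emph{slots}
$(\lambda_i,\rho_i)$, each a pair of loads. Its \emph{price} is
$\sum_{i<m}\cost(\rho_i+\lambda_{i+1})$. The node $\mu$ \emph{obeys}
the pattern if
\begin{itemize}
\item the left load of $\mu_1$ is $\lambda_1$, and the right load of
$\mu_m$ is $\rho_m$; and
\item every other left or right load agrees with the corresponding
$\lambda_i$ or $\rho_i$ in the first coordinate and does not exceed it
in the other two.
\end{itemize}
In this case, the faces owned by $\mu$ cost at most the price of the
pattern. Suppose that every P-node obeys a specified pattern. The
\emph{price of the plan} is its cost, except that the faces owned by
each P-node are charged the price of its pattern.

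\begin{lemma}\label{lem:pattern}
For fixed $K$ and each $m$, one can compute from $n$ and $m$ in
polynomial time a list of patterns of length $m$ with the following
property. Some sparse plan, in which every P-node obeys a listed
pattern, has price at most $(1+O(\eps))\BB(G)$.
\end{lemma}
\begin{proof}
Start with the plan of Lemma~\ref{lem:sparse}, whose cost is $O(n)$.
We only remove containers from faces owned by P-nodes and reorder
subnodes between empty faces, so the plan stays sparse. Consider a
P-node whose owned faces have total cost $c_\mu$. We show that
treating it loses $O(\eps c_\mu)$. This suffices, because different
nodes own different faces.

\emph{Step} 1: Runs. Choose a residue modulo $K$ and empty the faces
$f_i$ whose indices have this residue. By Lemma~\ref{lem:remove}, the
best residue costs at most $2\eps c_\mu$. These faces split the
subnodes into \emph{runs} of at most $K$. The slots of the first and
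last runs will record their final loads exactly. This involves at most
$4K$ loads with entries $O(n)$, so there are polynomially many
possibilities. The other runs are the \emph{middle} runs. They have
empty faces at both ends, so reordering them changes no cost.

\emph{Step} 2: Rounding. Consider a middle run whose internal faces
have total cost $c$. If $c=0$, all its loads are zero, and it receives
zero slots. Otherwise, let $2^j\le c<2^{j+1}$. The last two
coordinates of its left and right loads are less than $2^{j+2}$. Round
them up to multiples of $\lceil2^j/K^2\rceil$. Each grows by less than
$2^j/K^2$, so the rounded internal faces cost at most $(1+2\eps)c$ in
total.

The \emph{shape} of the run consists of $j$ and the sequence of
rounded loads. For each $j$, the number of possible shapes depends
only on $K$. So there are $T=O(\log n)$ possible shapes. Let $c_\tau$
be the rounded cost of a run of shape $\tau$, and let $n_\tau$ be the
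number of such runs.

\emph{Step} 3: Multiplicities. Let
$Z=\sum_\tau n_\tau c_\tau\le2c_\mu$. If $Z=0$, there is nothing to
do. Otherwise, following \cite{CK}, put
\[
 y_\tau=\Bigl\lfloor\frac{KT\,n_\tau c_\tau}{Z}\Bigr\rfloor,
 \qquad
 n'_\tau=\Bigl\lceil\frac{y_\tau Z}{KT\,c_\tau}\Bigr\rceil .
\]
Then $n'_\tau\le n_\tau$ and $(n_\tau-n'_\tau)c_\tau\le Z/(KT)$. Keep
$n'_\tau$ runs of shape $\tau$, and empty all faces of the other runs
of that shape. By Lemma~\ref{lem:remove}, this costs at most $2\eps Z$
in total.

Sort the kept runs by shape, and let the subnodes with zero slots
follow them, just before the last run. The resulting pattern is
determined by the slots of the first and last runs, the integer
$Z=O(n)$, and the vector $(y_\tau)$. Since $\sum_\tau y_\tau\le KT$,
there are at most
\[
 \binom{KT+T}{T}\le2^{(K+1)T}=n^{O(1)}
\]
such vectors. We list the patterns given by all these choices.
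\end{proof}

\section{Computing a near-optimal biconnector in polynomial time}
\label{sec:alg}

We prove Theorem~\ref{thm:main} by dynamic programming over the block
tree and the SPQR trees. We use the following result.

\begin{lemma}[Mulmuley, Vazirani and Vazirani \cite{MVV}]
\label{lem:exact}
Suppose that a bipartite multigraph, nonnegative integer edge weights
and a target are given, with all numbers in unary. If some perfect
matching has weight exactly the target, then one can be found in
randomized polynomial time, with exponentially small failure
probability.
\end{lemma}

In \cite{MVV} the weights are $0$ and $1$; the general case follows by
replacing edges with paths of odd length. The lemma also applies to
weight vectors of constant dimension, since such a vector can be
encoded as one polynomially bounded integer in a base large enough to
prevent carries.

Let $\mathcal P$ be the plan of Lemma~\ref{lem:pattern}. Its type
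parameters, container counts, loads and price are all $O(n)$. We fix a
bound $N=O(n)$ on these numbers and ignore larger values.

A \emph{demand} at a vertex consists of a menu and a vector giving a
number of containers for each type on that menu. Since $M$ is a
constant, there are only polynomially many demands. Demands with the
same menu are added by adding their vectors. We compute three kinds of
tables.
\begin{enumerate}
\item $H_v(\sigma)$, for a vertex $v\ne r$. It covers all blocks below
$v$ and the assignment of the children of $v$. The demand $\sigma$
counts the containers at $v$ in the home of $v$.
\item $T_B(\sigma,\lambda)$, for a block $B$. It covers the inner
faces of $B$ and everything below its vertices other than its parent.
The demand $\sigma$ counts the containers in the corners of $B$ at its
parent, and $\lambda$ is the load of its outer face.
\item $T_\mu(\sigma,\sigma',\lambda,\lambda')$, for a node $\mu$ of an
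SPQR tree. It covers the faces between the two sides of $G_\mu$ and
everything below the vertices of $G_\mu$ other than the poles. The
demands $\sigma$ and $\sigma'$ count the containers at the two poles
in these faces. The loads $\lambda$ and $\lambda'$ are those along the
two sides, poles excluded.
\end{enumerate}
By reflection, an entry of $T_\mu$ may always be used with its two
sides exchanged.

\begin{lemma}\label{lem:tables}
For fixed $K$, tables with the following properties are computable in
randomized polynomial time.
\begin{enumerate}
\item Each finite entry comes with a plan for the part that it covers.
This partial plan has the stated demands and loads, and its cost is at
most the entry.
\item With probability at least $1-2^{-n}$, every entry whose
arguments are taken from $\mathcal P$ is at most the price of the
corresponding part of $\mathcal P$.
\end{enumerate}
\end{lemma}
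\begin{proof}
We work from the bottom up. Each entry is the minimum over the choices
described below. There are five cases.

\emph{Case} 1: A vertex $v$. Fix $\sigma$ and process the children of
$v$ one at a time. For a child $C$, choose an entry
$T_C(\sigma_C,\lambda_C)$ with the menu of $\sigma$. The load
$\lambda_C$ determines the size and degree of $C$. Either discard $C$
and pay its size, or assign it to a type whose size and degree
restrictions it meets and for which $\sigma_C$ satisfies P2. Keep the
sum of the demands $\sigma_C$ and, for each type, the number and total
size of the assigned children. These are $O(M)$ counters, so there are
polynomially many states. At the end, test P1 against
$\sigma+\sum_C\sigma_C$.

\emph{Case} 2: A block $B$ with parent $v$. Try each edge $vw$ of $B$
as the reference edge, and let $\mu$ be the top node of the resulting
SPQR tree. Choose an entry of $T_\mu$. Choose containers for the
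corner at $w$ of the outer face, and for the corners at $v$ and $w$ of
the other face incident with the reference edge. Add the cost of the
latter face and the entry of $H_w$ for the total demand at $w$.

\emph{Case} 3: A leaf of an SPQR tree. The entry is $0$ if both demand
vectors and both loads are zero, and is infinite otherwise.

\emph{Case} 4: An S-node or R-node $\mu$. Try every offset. The
choices to be made are
\begin{itemize}
\item a table entry for each subnode;
\item a menu for each owned vertex; and
\item containers for each corner of the skeleton, except the corners
at the poles in the two faces incident with the parent edge.
\end{itemize}
At each vertex, the incident subnodes and corners must use the same
menu, and their demands are added. At an owned vertex $v$, we pay the
entry of $H_v$ for this sum. At a pole, the sum must be $\sigma$ or
$\sigma'$, respectively. At each face, the loads of the incident sides
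and corners are added. At an owned face, we pay the cost of this sum.
At the other two faces, the sums must be $\lambda$ and $\lambda'$. We
also pay the chosen entries of the subnodes.

We require every contribution to a blocked vertex or face to be zero.
This is a separate condition on each incident subnode and corner. For
a blocked vertex $v$, the menu is then irrelevant to these subnodes
and corners, and we pay the least entry of $H_v$ with a zero vector.
So the blocked vertices and faces can be deleted from $J_\mu$.

Every remaining interaction occurs along an edge of $J_\mu$, with
corners corresponding to the edges between vertices and faces. By
Lemma~\ref{lem:width}, the remaining graph has a tree decomposition of
width $O(K)$, which is computable in polynomial time. We process this
decomposition in the usual way. For each node in the current bag, we
store its table entry or its menu, if it has one, and the partial sum
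that it has received from the edges of $J_\mu$ processed so far. There
are $n^{O(KM)}$ states per bag, so the minimum is found in polynomial
time.

\emph{Case} 5: A P-node $\mu$ with $m$ subnodes. Try every listed
pattern with $\lambda_1=\lambda$ and $\rho_m=\lambda'$. Form a
bipartite multigraph between the subnodes and the slots. An edge
between a subnode and slot $i$ represents an entry of that subnode
together with, for $i<m$, containers for the two corners of $f_i$ at
the poles. It must use the menus of $\sigma$ and $\sigma'$, and its
left and right loads must meet the conditions that obeying the pattern
imposes on slot $i$.

The weight of the edge is the vector formed by its two demand vectors
and the value of its entry. It has dimension at most $2M+1$. By
Lemma~\ref{lem:exact}, we find the least total value of a perfect
matching whose demands sum to $\sigma$ and $\sigma'$. We then add the
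price of the pattern.

In every case, the chosen partial plans combine into a partial plan
with the stated demands and loads. Conditions P1 and P2 are checked
for each vertex in Case 1, and every covered face and discarded block
is charged at least its cost. This proves Statement 1.

The plan $\mathcal P$ is sparse, and its P-nodes obey listed patterns.
So its choices are among those considered in each case, and
Statement~2 follows by induction if no call to Lemma~\ref{lem:exact}
fails. There are polynomially many calls, and repetition makes their
total failure probability at most $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K=O(1/\delta)$ so that the factor in Lemma~\ref{lem:pattern}
is at most $1+\delta$. Let $B_0$ be the root block, and let $\sigma_0$
be the demand with the empty menu. The algorithm has four steps.
\begin{enumerate}
\item Compute the tables of Lemma~\ref{lem:tables}.
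\item Take the plan that minimizes
$T_{B_0}(\sigma_0,\lambda)+\cost(\lambda)$ over all loads $\lambda$.
\item Turn this plan into an embedding $\Gamma$ by
Lemmas~\ref{lem:realize} and \ref{lem:layout}(3). If Step 2 found no
plan, let $\Gamma$ be any embedding of $G$.
\item Output the planar biconnector that Theorem~\ref{thm:fixed} gives
for $\Gamma$.
\end{enumerate}
Each step takes polynomial time, and the output is always a planar
biconnector. With probability at least $1-2^{-n}$, the minimum in
Step~2 is at most the price of $\mathcal P$. In that event, the output
has at most $\eta(\Gamma)\le(1+\delta)\BB(G)$ edges.
\end{proof}

\end{document}
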